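# Borel games and generalized computation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Welch proved that the halting problem for type-2 recursion with infinite time Turing machines is recursively isomorphic to the complete $\Game\Sigma^0_3$ set, and to the $\Sigma_1$-theory of $L_\eta$, where $\eta$ is the closure ordinal of monotone $\Game\Sigma^0_3$ inductions. We prove such a theorem for every class $\Sigma^0_\alpha$ with $3\le\alpha<\omega_1^{ck}$, and for every finite level of the difference hierarchy over it. In particular, monotone transfinite machines with feedback and a tape of type $\beta$ semidecide exactly the $\Game\Sigma^0_{\beta+2}$ relations.

## 1. Introduction

Pointclasses are lightface. The ordinals $\alpha,\beta$ are computable and are identified with their notations in a fixed computable wellordering. For $\alpha>1$, a $\Sigma^0_\alpha$ set is an effective union of $\Pi^0_\gamma$ sets with $\gamma<\alpha$. The class $\Game\Gamma$ consists of the relations "player I has a winning strategy in the game on $\omega$ with payoff $A_{e,z}$", where $A\in\Gamma$, $e\in\omega$ and $z\subseteq\omega$.

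Let $\Gamma_{\alpha,m}$ be the $m$-th level of the difference hierarchy over $\Sigma^0_\alpha$. Its members are the sets
$$\{x:r(x)\text{ is odd}\},\quad\text{where } r(x)\in\{0,\dots,m\}\text{ and each }\{x:r(x)>j\}\text{ is }\Sigma^0_\alpha .$$
Thus $\Gamma_{\alpha,1}=\Sigma^0_\alpha$.

### Previous results

Kleene's recursion in ${}^2E$ semidecides the $\Game\Sigma^0_1$ sets. Solovay identified $\Game\Sigma^0_2$ with the $\Sigma^1_1$-inductive sets (see [13]). Bradfield [3] identified the classes $\Game\Gamma_{2,m}$ with levels of first-order fixed-point arithmetic.

Welch [17] proved that the following sets are recursively isomorphic:

- the halting set $H^{\mathrm{eJ}}$ for infinite time Turing machine recursion in the eventual jump;
- the $\Sigma_1$-theory of $L_{\eta_0}$, where $\eta_0$ is the closure ordinal of monotone $\Game\Sigma^0_3$ inductions;
- the complete $\Game\Sigma^0_3$ set.

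He also showed that the decidable sets are those in $L_{\eta_0}$, and that I has a decidable winning strategy in each $\Sigma^0_3$ game that he wins. His 2026 paper [18] develops this recursion theory further. Its game characterization is again at the level $\Sigma^0_3$.

Above $\Sigma^0_3$, the strength of determinacy and the location of strategies in $L$ have been studied by Montalbán and Shore [12], Aguilera and Welch [2], Hachtman [7], and Aguilera and Kouptchinsky [1]. I know of no computational characterization of these higher game classes comparable to Welch's.

### New results

Section 2 defines *programs*, which are computable systems of recursion equations for monotone predicates. A program of *level* $\alpha$ has arguments of types below $\alpha$, where sets of integers have type 1. Its *index* counts alternations between least and greatest fixed points. It is *stratified* if these fixed points are taken successively, without mutual recursion.

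A *feedback machine with tape type $\beta$* is an ordinary least-fixed-point recursion with one additional instruction. This instruction runs a monotone subroutine transfinitely on a tape of type $\beta$, taking liminfs at limits, and returns the eventual contents of the tape.

**Theorem 1.** Let $\beta\ge1$, $\alpha\ge2$ and $m\ge1$. For relations on $\omega\times\mathcal P(\omega)$:

(a) Feedback machines with tape type $\beta$ semidecide exactly $\Game\Sigma^0_{\beta+2}$.

(b) Stratified programs of level $\alpha$ and index $m$ semidecide exactly $\Game\Gamma_{\alpha,m}$.

(c) Arbitrary programs of level $\alpha$ and index $m$ semidecide exactly $\Game\Gamma_{\alpha+1,m}$.

**Theorem 2.** Let $\Gamma=\Gamma_{\alpha,m}$ with $\alpha\ge3$ and $m\ge1$. Let $\eta$ be the supremum of the closure ordinals of the monotone operators $\Phi$ on $\mathcal P(\omega)$ for which "$n\in\Phi(X)$" is in $\Game\Gamma$. Take any of the models of computation that Theorem 1 assigns to $\Gamma$.

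(a) Its halting set, the $\Sigma_1$-theory of $(L_\eta,\in)$, and the complete $\Game\Gamma$ set of integers are recursively isomorphic.

(b) Its decidable sets of integers are exactly those in $L_\eta$.

(c) Player I has a decidable winning strategy in every $\Gamma$ game that he wins. Moreover, $\eta$ is least such that $L_\eta$ contains a winning strategy for each such game.

Welch's theorem concerns $(\alpha,m)=(3,1)$. Our machines differ from his: their steps are monotone, and an existential search can succeed even if some of its branches diverge. By his theorem and ours, the halting set for tape type 1 is nevertheless recursively isomorphic to $H^{\mathrm{eJ}}$. We use his theorem only for this comparison.

Every later pair $(\alpha,m)$ gives a model that *decides* $H^{\mathrm{eJ}}$, since complements of $\Gamma_{\alpha,m}$ sets lie in $\Gamma_{\alpha,m+1}\subseteq\Sigma^0_{\alpha+1}$. Theorem 1(c) also shows that recursion with only numbers and sets of numbers as arguments captures every class $\Game\Gamma_{3,m}$.

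The main new result is Theorem 1. The passage to $L$ adapts standard methods. For $m=1$, Proposition 7 below follows from Moschovakis's periodicity theorems.

## 2. The models of computation

### Types

For $\beta\ge1$, an *object of type $\beta$* is a $\{0,1\}$-valued function $X(n;\bar Y)$ that is monotone in each entry of $\bar Y$. Here $n\in\omega$, and $\bar Y$ ranges over finite, possibly empty, lists of objects of types below $\beta$. The list of these types is the *shape* $\operatorname{sh}\bar Y$.

Ordered pointwise, the objects of type $\beta$ form a complete lattice $T_\beta$, with pointwise suprema and infima. In particular $T_1=\mathcal P(\omega)$. We also regard $X$ as a tape whose *cells* are the pairs $(n;\bar Y)$.

### Programs

A *program of level $\alpha$ and index $m$* has a computable set of *states*. To each state $q$ it computably assigns a shape with entries below $\alpha$, a *priority* in $\{0,\dots,m\}$, and an equation $q(\bar X)=\mathrm{rhs}_q$. The right side is well typed and has one of four forms:

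- **(T)** a test: true, false, $k\in z$ or $k\notin z$, where $z$ is the oracle;
- **(Q)** $\exists i\,q_i(\bar X')$ or $\forall i\,q_i(\bar X')$;
- **(A)** $X_j(n;\bar X')$;
- **(S)** $q'\big(\bar X,\ \lambda^\beta(n;\bar Y).\,q_{n,\operatorname{sh}\bar Y}(\bar X,\bar Y)\big)$.

Here $\bar X'$ is any list of variables from $\bar X$, and the $\lambda^\beta$-term denotes an object of type $\beta<\alpha$. The families of states in (Q) and (S) are computable uniformly in $q$. This is a transfinitely typed version of the equation systems of higher-order fixed-point logic [8, 16].

An *interpretation* $\theta$ assigns to each state a monotone predicate of its shape. Write $\theta=(e_0,\dots,e_m)$, where $e_i$ interprets the states of priority $i$.

We define the completion $\bar e^{\,*}$ of $\bar e=(e_0,\dots,e_{i-1})$ by downward induction on $i$. A full interpretation is its own completion. Otherwise, consider the monotone operator
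$$\Phi_{\bar e}(e)=\big(\mathrm{rhs}_q[(\bar e,e)^*]\big)_{q\text{ of priority }i}.$$
Let $e_i$ be its least fixed point if $i$ is even, and its greatest fixed point if $i$ is odd. Put $\bar e^{\,*}=(\bar e,e_i)^*$. The *solution* of the program is $\varnothing^*$.

A program is *stratified* if every state in $\mathrm{rhs}_q$ has priority at least that of $q$. Its solution is then found by solving the equations of priorities $m,m-1,\dots,0$ in turn.

We also write compound right sides of finite depth. These abbreviate systems in which each subexpression is named by an *auxiliary state* of the same priority. Naming subexpressions does not affect the least or greatest solution of a system. Binary connectives are instances of (Q).

### Feedback machines

For $f\in T_{\beta+1}$, define a run in $T_\beta$ by
$$Y^0=\top,\qquad Y^{\xi+1}(n;\bar Z)=f(n;Y^\xi,\bar Z),\qquad Y^\lambda=\liminf_{\xi<\lambda}Y^\xi .$$
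The run is decreasing. Its eventual value $\mathsf{Ev}(f)$ is the greatest fixed point of the step operator, and is monotone in $f$.

A *feedback machine with tape type $\beta$* is a program of level $\beta+2$ and index 0 that may also contain equations

- **(E)** $q(X,\bar Z)=\mathsf{Ev}(X)(n;\bar Z)$, with $X$ of type $\beta+1$.

Its solution is the least solution of its equations.

A program or machine *semidecides* $Q$ if there is a computable sequence of states $q_e$ of empty shape such that $Q(e,z)$ holds exactly when $q_e$ is true in the solution with oracle $z$. For sets of integers we take $z=\varnothing$. A set is *decidable* if it and its complement are semidecidable. The *halting set* of a model consists of the pairs (index of a program of that model, true state of empty shape).

## 3. The evaluation game

Evaluation games for higher-order fixed points appear in [4, 8, 14, 16]. We need a version for transfinite types, with an exact bound on the complexity of its payoff.

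Fix a program, an oracle, and a state $q^0$ of empty shape. A play is a sequence of configurations $(q^t,\bar c^{\,t})$, with $\bar c^{\,0}$ empty. Call $t$ an *S-time of type $\beta$* if the equation of $q^t$ has form (S) with a $\lambda^\beta$-term. The list $\bar c^{\,t}$ consists of earlier S-times, which stand for the arguments $\bar X$ of $q^t$ and have the matching types. Let $\bar d$ be the list standing for $\bar X'$. The rules depend on the equation of $q^t$.

- **(T)** The play ends.
- **(Q)** Player I (for $\exists$) or II (for $\forall$) chooses $i$. The next configuration is $(q_i,\bar d)$.
- **(S)** The next configuration is $(q',\bar c^{\,t}{}^\frown t)$.
- **(A)** Let $c$ be the $j$-th entry of $\bar c^{\,t}$. We say that $t$ is a *call of $c$ with arguments $\bar d$*. The next configuration is $(q_{n,\operatorname{sh}\bar d},\ \bar c^{\,c}{}^\frown\bar d)$, where the state is taken from the $\lambda$-term of $q^c$.

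The *parent* of $t+1$ is $t$ in cases (Q) and (S), and is $c$ in case (A). Thus calls have no children. A *thread* is an infinite branch, starting at 0, of this tree of times. Dummy moves turn the game into an ordinary game on $\omega$.

Let $b\in\{0,1\}$. *Player $b$* means I if $b=1$ and II if $b=0$. A *$b$-labelling* consists of a set of labels $\ell$, interpretations $\theta_\ell$, and a *rule*. Given $\ell,q,\bar X$ with $\theta_\ell(q)(\bar X)=b$, the rule returns a label $\ell'$ with $\mathrm{rhs}_q[\theta_{\ell'}](\bar X)=b$.

**Lemma 3.** Suppose that a $b$-labelling has a label $\ell$ with $\theta_\ell(q^0)=b$. Then player $b$ has a strategy under which every finite play ends in a test of value $b$. The strategy also labels the times of the play: $\ell_t$ results from applying the rule at $q^t$ to the label of the parent of $t$, or to $\ell$ if $t=0$.

*Proof.* To each S-time $c$ the player attaches the object $v(c)$ denoted by its $\lambda$-term under $\theta_{\ell_c}$, with parameters $v(\bar c^{\,c})$. He maintains
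$$\mathrm{rhs}_{q^t}[\theta_{\ell_t}]\big(v(\bar c^{\,t})\big)=b. \tag{1}$$
At his own quantifiers he chooses an instance of value $b$. At his opponent's quantifiers every instance has value $b$. So in each case, if $p$ is the parent of $t+1$, then
$$\theta_{\ell_p}(q^{t+1})\big(v(\bar c^{\,t+1})\big)=b.$$
In case (A) this follows from (1) and the definition of $v(p)$. The rule now gives (1) at $t+1$. At a test, (1) says that the test has value $b$. ∎

**Lemma 4.** Every infinite play has a canonical thread. For a program of level $\alpha\ge2$, the relation "the play is infinite and $t$ lies on its canonical thread" is $\Delta^0_\alpha$, uniformly in the program.

*Proof.* By induction on types, call an S-time $c$ *final* if there is a call of $c$ none of whose arguments is final. This is legitimate because the arguments have smaller type than $c$. Call $t$ *clean* if no entry of $\bar c^{\,t}$ is final. Time 0 is clean.

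Every clean time $t$ has a clean child:

- In case (Q), take $t+1$.
- In case (S), if $t$ is not final, take $t+1$. If $t$ is final, let $t'$ be a call of $t$ with no final argument, and take $t'+1$.
- Case (A) cannot occur. The time $t$ would be a call, with no final argument, of an entry of $\bar c^{\,t}$. That entry would then be final.

The canonical thread always passes to the least clean child.

By effective transfinite recursion, "$c$ is a final S-time of type $\beta$" is uniformly $\Sigma^0_\beta$. Indeed, it is a union, over finite positions ending in a call of $c$, of finite intersections of $\Pi^0_\gamma$ conditions with $\gamma<\beta$. Since $\beta<\alpha$, finality is uniformly $\Delta^0_\alpha$. Whether $t$ lies on the canonical thread is computed from the play up to $t$ and the finality of the times before $t$. Being an infinite play is $\Pi^0_1$. ∎

The *priority of a thread* is the liminf of the priorities of its states.

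**Lemma 5.** Suppose $q^0$ has value $b$ in the solution. Then player $b$ has a strategy under which finite plays end in tests of value $b$, and every thread has priority congruent to $b$ modulo 2.

*Proof.* We use the signatures of Streett and Emerson [15]. Let $b=1$; the other case is order-dual. For a monotone operator write $\Phi^\xi=\sup_{\zeta<\xi}\Phi(\Phi^\zeta)$. Fix an ordinal $\Omega$ beyond the closure ordinals of all the operators $\Phi_{\bar e}$.

A label is a tuple $(\xi_0,\dots,\xi_m)$ of ordinals at most $\Omega$. Its interpretation $(e_0,\dots,e_m)$ is defined from left to right. With $\Phi=\Phi_{e_0,\dots,e_{i-1}}$, let $e_i=\Phi^{\xi_i}$ for even $i$, and let $e_i$ be the greatest fixed point of $\Phi$ for odd $i$. The label $(\Omega,\dots,\Omega)$ gives the solution.

Suppose $q$ has priority $i$ and $e_i(q)(\bar X)=1$. The rule keeps $\xi_j$ for $j<i$ and sets $\xi_j=\Omega$ for $j>i$. If $i$ is odd, it keeps $\xi_i$. If $i$ is even, it replaces $\xi_i$ by some $\zeta<\xi_i$ with $\Phi(\Phi^\zeta)(q)(\bar X)=1$. By the definition of $\Phi$, this is a 1-labelling.

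Apply Lemma 3. Along a thread of even priority $i$, the ordinal $\xi_i$ would eventually never increase, and would decrease infinitely often. So there is no such thread. ∎

### The upper bounds in Theorem 1

For a finite play, let $r$ be the value of its last test. For an infinite play, let $r$ be the priority of the canonical thread. Declare that I wins when $r$ is odd. By Lemma 5, I has a winning strategy exactly when $q^0$ is true.

On infinite plays, $r>j$ says that all sufficiently late times on the canonical thread have priority above $j$. This is $\Sigma^0_{\alpha+1}$ by Lemma 4. In a stratified program, priorities never decrease along a thread. There $r>j$ says that some time on the canonical thread has priority above $j$, which is $\Sigma^0_\alpha$. This proves the upper bounds in (b) and (c).

For (a), introduce states $N_n$ of priority 1, one for each $n$ and each appropriate shape, with equations
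$$N_n(X,\bar Z)=X\big(n;\ \lambda^\beta(n';\bar Z').N_{n'}(X,\bar Z'),\ \bar Z\big).$$
Their greatest solution is $N_n(X,\bar Z)=\mathsf{Ev}(X)(n;\bar Z)$. Using them in place of (E) converts a feedback machine into a stratified program of level $\beta+2$ and index 1. Now apply the upper bound in (b). ∎

## 4. Programs that solve Borel games

We construct a program that guesses the truth values of the constituents of a Borel code and backtracks when a guess is refuted. The idea is related to Martin's unravelling [11] and to Coquand's backtracking semantics [6].

### Presentations

Let $\alpha\ge2$, and suppose we are given a uniformly $\Sigma^0_\alpha$ family of subsets of $\omega^\omega$. Unfolding their Borel codes gives sets $B_k$, for $k\in\omega$, with computable ranks $1\le\beta_k<\alpha$, such that
$$B_k=O_k\cup\bigcup_{k'\in C_k}\neg B_{k'},\qquad \beta_{k'}<\beta_k\text{ for }k'\in C_k, \tag{2}$$
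and each member of the family has the form $\bigcup_{k\in E}\neg B_k$. The sets $C_k$ and $E$ are uniformly computable and may be empty. The set $O_k$ is open. It is given by a computable relation "$s$ witnesses $O_k$" on finite sequences, preserved under extension. Call this a *presentation* of the family.

If $r$ defines a $\Gamma_{\alpha,m}$ set, present the sets $\{r>j\}=\bigcup_{k\in E_j}\neg B_k$ for $j<m$. Put $\rho(k)=\max\{j+1:k\in E_j\}$, with $\max\varnothing=0$. Then $\rho$ is computable and
$$r(y)=\max\{\rho(k):y\notin B_k\}. \tag{3}$$

### The program

Everything will be uniform in the number parameter $e$, which we suppress. Code the oracle $z$ and a play $x$ by the sequence $y(l)=\langle z(l),x(2l),x(2l+1)\rangle$, and regard the payoff $A$ as a set of such sequences. One round of the game is expressed by
$$\mathrm{Next}_s\,s'.\,\varphi(s')\ :=\ \bigvee_{d\in\{0,1\}}\Big(z(|s|)=d\ \wedge\ \exists a\,\forall a'\,\varphi(s^\frown\langle d,a,a'\rangle)\Big).$$

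Fix a presentation. A *record* is a finite sequence $u$ with $u(n)\in\{n,*\}\cup C_n$ for all $n<|u|$. An entry $k\in\omega$ asserts that $y\notin B_k$. The entry $u(n)=*$ asserts that $y\in O_n$.

For each finite sequence $s$ and each record $u$ there is a state $U_{s,u}$. It has one argument $K_n$, of type $\beta_{u(n)}$, for each $n<|u|$ with $u(n)\ne*$. Its equation is given by the first applicable case below, using least witnesses.

1. If $u(n)\ne*$ and $s$ witnesses $O_{u(n)}$, then
$$U_{s,u}(\bar K)=K_n(\langle s,*\rangle;\ ).$$
2. If $u(n)\ne *$ and $u(n')\in C_{u(n)}$, then
$$U_{s,u}(\bar K)=K_n(\langle s,u(n')\rangle;K_{n'}).$$
3. Otherwise, with $l=|u|$,
$$U_{s,u}(\bar K)=\mathrm{Next}_s\,s'.\ U_{s',u^\frown l}(\bar K,\kappa).$$

In case 3, $\kappa$ is the $\lambda$-term of type $\beta_l$ given by
$$\begin{aligned}
\kappa(\langle t,*\rangle;\ )&=U_{t,u^\frown *}(\bar K)&&\text{if $t$ witnesses }O_l,\\
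\kappa(\langle t,k\rangle;Y)&=U_{t,u^\frown k}(\bar K,Y)&&\text{if $k\in C_l$ and $Y$ has type }\beta_k,
\end{aligned}$$
and false on all other arguments. We say that $\kappa$ is *formed for $B_l$*. The program has level $\alpha$. Priorities will be assigned below.

Consider the evaluation game from $U_{\varnothing,\varnothing}$. By induction on time, whenever the state is $U_{s,u}$:

- $s$ lists all the triples chosen so far in the entire play;
- the entry standing for $K_n$ is an S-time whose term was formed for $B_{u(n)}$.

Both assertions survive the calls in cases 1 and 2, because these pass on the current $s$ and, in case 2, an entry formed for $B_{u(n')}$. It follows that the default value "false" of $\kappa$ is never reached. A play can therefore end only at an oracle test.

**Lemma 6.** Every infinite play produces an infinite sequence $y$ of triples. Along any thread, the records of the $U$-states are the successive initial segments of an infinite sequence $u$, and for every $k\in\omega$,
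$$k\text{ occurs in }u\iff y\notin B_k .$$

*Proof.* A thread exists by Lemma 4. Calls have no children, so every $U$-state on a thread falls under case 3. The next $U$-state on the thread has a longer sequence $s$ and a record extended by one entry. Hence $y$ and $u$ are infinite.

We prove the equivalence by induction on $\beta_k$. Suppose $k$ occurs in $u$. Since case 1 never applies on the thread, $y\notin O_k$. Since case 2 never applies, no $k'\in C_k$ occurs in $u$. By induction $y\in B_{k'}$ for all $k'\in C_k$. So $y\notin B_k$.

Suppose $k$ does not occur. Then $u(k)\ne k$. If $u(k)=*$, then $y\in O_k$. Otherwise $u(k)\in C_k$, and $y\notin B_{u(k)}$ by induction. In both cases $y\in B_k$. ∎

We shall use the following observation.

**Transfer.** Suppose player $b$ has a strategy in this evaluation game under which finite plays end in tests of value $b$, and infinite plays satisfy $y\in A\iff b=1$. Then player $b$ wins the original game.

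If $b=1$, the strategy always chooses the correct bit $d$, since otherwise II could move to a false test. Run it against a player II who never moves to a test. If $b=0$, run it against a player I who always chooses the correct bit; the strategy then never moves to a test. In both cases, copy the opponent's moves $a$ or $a'$ from the original game. The play is infinite, and by Lemma 6 it completes infinitely many rounds.

### The lower bound in Theorem 1(b)

Let $A\in\Gamma_{\alpha,m}$ and use a presentation as in (3). Give $U_{s,u}$ and its auxiliary states the priority $\max\{\rho(k):k\in\omega\text{ occurs in }u\}$. The program is stratified. By Lemma 6 and (3), every thread has priority $r(y)$. By Lemmas 4 and 5 and Transfer, I wins the original game if $U_{\varnothing,\varnothing}$ is true, and II wins if it is false. ∎

### The lower bound in Theorem 1(c)

Let $(P_j)$ be a uniformly $\Pi^0_{\alpha+1}$ family. Choose a presentation with $P_j=\bigcap_a\bigcup_{k\in E_{j,a}}\neg B_k$. Let $h_j(u)$ be the largest $n\le|u|$ such that $u$ has an entry in $E_{j,a}$ for every $a<n$. Let $R_j(u)$ say that $u$ is nonempty and its last entry increased $h_j$. These predicates are computable. By Lemma 6, on every thread,
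$$y\in P_j\iff R_j(u{\restriction}l)\text{ for infinitely many }l. \tag{4}$$

Now let $r$ define $A\in\Gamma_{\alpha+1,m}$, and take $P_j=\{r\le j\}$ for $j<m$. Give $U_{s,u}$ and its auxiliary states the least priority $j<m$ such that $R_j(u)$ holds, or priority $m$ if there is none. By (4), every thread has priority $r(y)$. Conclude as before. ∎

## 5. The lower bound for feedback machines

Let $A=\bigcup_jP_j$, with the $P_j$ uniformly $\Pi^0_{\beta+1}$. If $\beta\ge2$, take the level-$\beta$ equations of Section 4, with predicates $R_j$ satisfying (4). If $\beta=1$, take records $u=s$ and the argument-free equations $U_{s,s}=\mathrm{Next}_s\,s'.U_{s',s'}$. In that case (4) is the usual normal form for $\Pi^0_2$ sets, and Transfer still holds.

We turn membership in $A$ into a condition on the height of a stack, as in [5]. Define the *colour* of a record by $c(\varnothing)=0$ and
$$c(u^\frown k)=\begin{cases}\text{the least }j\le c(u)\text{ with }R_j(u^\frown k),&\text{if there is one},\\ c(u)+1,&\text{otherwise.}\end{cases}$$
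Whenever $R_j$ holds of a nonempty record, its colour is at most $j$. Conversely, if the colours along a thread have finite liminf $j$, then $R_j$ holds at every sufficiently late record of colour $j$. So on every thread,
$$y\in A\iff\liminf_l c(u{\restriction}l)<\infty. \tag{5}$$

A tape $Y\in T_\beta$ determines an interpretation: $U_{s,u}(\bar K)$ receives the value $Y(\langle s,u\rangle;\bar K)$, and each auxiliary state receives the value of the subexpression it names. Evaluating the right sides of the $U$-equations gives a monotone operator $\Theta$ on $T_\beta$. The cells belonging to $U_{s,u}$ have colour $c(u)$. Unused cells have colour 0 and are set to 0 by $\Theta$.

Let $K\oplus_jY$ agree with $K$ on cells of colour below $j$, and with $Y$ elsewhere. For $K,Y\in T_\beta$, consider the recursion
$$\begin{aligned}
F_j(K)&=\mathsf{Ev}\big(Y\mapsto\Theta(J_j(K,Y))\big),\\
J_j(K,Y)&=(K\oplus_jY)\oplus_{j+1}F_{j+1}(K\oplus_jY),
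\end{aligned}$$
where $J_j$ is an abbreviation. Written cell by cell, this is a feedback machine with tape type $\beta$: the argument of $\mathsf{Ev}$ is a $\lambda$-term of type $\beta+1$.

Let $F$ be the least solution, and let $b$ be the value of $F_0(\bot)$ at the cell of $U_{\varnothing,\varnothing}$. We show that player $b$ wins the original game, by constructing a $b$-labelling of the $U$-equations.

A label is a stack $(\xi_0,\dots,\xi_j)$ of ordinals below a sufficiently large bound. As specified below, it determines tapes $K_i,Y_i,Z_i$, where $K_0=\bot$ and $K_{i+1}=K_i\oplus_iY_i$. Its interpretation is the one determined by $Z_j$. The initial label is the empty stack, with $j=-1$ and $Z_{-1}=F_0(\bot)$.

At auxiliary states the rule leaves the label unchanged. At a cell of value $b$, it must produce a label whose tape $Z$ gives that cell the value $b$ in $\Theta(Z)$.

**Case $b=1$.** Let $F^\xi$ be the approximations to $F$ from below, and let $J^\xi$ be $J$ with $F^\xi$ in place of $F$. Thus
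$$F_i^\xi(K)=\sup_{\zeta<\xi}\mathsf{Ev}\big(Y\mapsto\Theta(J^\zeta_i(K,Y))\big).$$
Use strictly decreasing stacks, and put
$$Y_i=\mathsf{Ev}\big(Y\mapsto\Theta(J_i^{\xi_i}(K_i,Y))\big),\qquad Z_i=J_i^{\xi_i}(K_i,Y_i).$$
Then $Y_i=\Theta(Z_i)$. Consider a cell of colour $i$ with value 1 in $Z_j$.

- If $i\le j$, the cell has value 1 in $Y_i$. Truncate the stack to $(\xi_0,\dots,\xi_i)$.
- If $i>j$, the cell has value 1 in $F^{\xi_j}_{j+1}(K_{j+1})$. Append some $\xi_{j+1}<\xi_j$ for which it has value 1 in $Y_{j+1}$. For the empty stack, use $F_0$ and omit the bound.

**Case $b=0$.** Let $Y_i$ be the tape at stage $\xi_i$ of the run defining $F_i(K_i)$, and put $Z_i=J_i(K_i,Y_i)$. That run satisfies $Y^\xi=\inf_{\zeta<\xi}\Theta(J_i(K_i,Y^\zeta))$. Consider a cell of colour $i$ with value 0 in $Z_j$.

- If $i\le j$, the cell has value 0 in $Y_i$. Truncate to $(\xi_0,\dots,\xi_i)$, and strictly lower $\xi_i$ so that the cell has value 0 in the new $\Theta(Z_i)$.
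- If $i>j$, the cell has value 0 in $F_{j+1}(K_{j+1})$. Append some $\xi_{j+1}$ for which it has value 0 in $\Theta(Z_{j+1})$.

Apply Lemma 3. Colours along a thread start at 0 and rise by at most one at a time. So after the rule is applied at $U_{s,u}$, the top index of the stack is $c(u)$.

If $b=1$, the colours cannot tend to infinity: each stack entry would stabilize, giving an infinite decreasing sequence of ordinals. If $b=0$, the colours cannot have a finite liminf $i$: eventually $\xi_i$ would never be removed or increased, and it would decrease infinitely often.

By Lemma 4 and (5), every infinite play satisfies $y\in A\iff b=1$. Transfer completes the proof of Theorem 1. ∎

## 6. Definable strategies

Fix $\Gamma=\Gamma_{\alpha,m}$ with $\alpha\ge3$, and put $\Lambda=\Game\Gamma$. Let $\Delta$ consist of the sets of integers that lie in $\Lambda$ together with their complements.

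Defining $r$ by cases shows that $\Gamma$ is closed under effective case distinctions over disjoint, uniformly $\Sigma^0_\alpha$ sets. Hence $\Lambda$ is closed under $\wedge$, $\vee$ and number quantifiers. It contains $\Sigma^1_1$ and $\Pi^1_1$, and has universal sets.

**Proposition 7.** The $\Lambda$ sets of integers have the reduction property. Every $\Gamma$ game won by I has a winning strategy in $\Delta$.

We follow Moschovakis's periodicity arguments [13, 6D–6E]. Since $\Gamma$ need not be closed under unions and intersections, the comparison games must be chosen with care.

*Proof.* Let $r$ define $A\in\Gamma$, and take a presentation as in (3).

**Step 1: a semiscale.** Let $\psi_n(x)=0$ if $x\notin B_n$. Otherwise let $\psi_n(x)$ be one plus the least code of a witness to (2). A witness is an initial segment of $x$ witnessing $O_n$, or some $k\in C_n$ with $x\notin B_k$.

Put $r_l(x)=\max\{\rho(k):k<l,\ x\notin B_k\}$. Let $\varphi_n(x)\in\omega$ code the pair $(l,\psi_n(x))$, where $l\ge n$ is least with $r_l(x)$ odd. If there is no such $l$, put $\varphi_n(x)=\infty$. Then:

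- the conditions $\varphi_n(x)=v$, for finite $v$, are uniformly $\Delta^0_\alpha$;
- $\varphi_n(x)=\infty$ implies $\varphi_{n+1}(x)=\infty$;
- $x\in A$ exactly when all $\varphi_n(x)$ are finite;
- $\varphi_0(x)<\infty$ implies $r(x)\ge1$.

We also have:

(∗) If $x_i\in A$, $x_i\to x$, and each sequence $(\varphi_n(x_i))_i$ is eventually constant, then $x\in A$.

To see this, show by induction on rank that $x\in B_n$ if and only if $x_i\in B_n$ for almost all $i$. A witness for $x$ works for almost all $x_i$, and an eventually constant witness for the $x_i$ works for $x$. Hence $r_l(x_i)\to r_l(x)$ for each $l$. So $r_l(x)$ is odd for arbitrarily large $l$, and $x\in A$.

**Step 2: comparing plays.** Let $p,q$ range over positions of odd length, identified with their numerical codes. Let $W$ be the set of those from which I wins. For $x\supset p$ put
$$w_i(p,x)=(\varphi_0(x),\dots,\varphi_i(x),p),$$
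replacing the last entry by $\infty$ if $\varphi_i(x)=\infty$. These tuples are wellordered lexicographically.

Write $(p,x)\prec_i(q,y)$ if one of the following holds:

- $x\in A$ and $y\notin A$;
- $x,y\in A$ and $w_i(p,x)<w_i(q,y)$;
- $x,y\notin A$ and $w_i(p,x)>w_i(q,y)$.

This is the strict part of a total preorder $\preceq_i$.

Suppose $p\ne q$. The two tuples then differ whenever one of the plays is in $A$. Consequently,
$$(p,x)\preceq_i(q,y)\text{ and }y\in A\ \Longrightarrow\ x\in A\text{ and }w_i(p,x)<w_i(q,y). \tag{6}$$
For the same reason, $(p,x)\prec_i(q,y)$ is equivalent to
$$\big[w_i(p,x)<w_i(q,y)\wedge x\in A\big]\ \vee\ \big[w_i(q,y)<w_i(p,x)\wedge y\notin A\big].$$
The two inequalities define disjoint $\Sigma^0_\alpha$ sets, since all entries of the smaller tuple up to and including the first difference are finite. On the second set, $r(y)\ge1$. The function equal to $r(x)$ on the first set, to $r(y)-1$ on the second, and to 0 elsewhere shows that $\prec_i$ is in $\Gamma$, uniformly for $p\neq q$.

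**Step 3: comparing positions.** Two players, Sim and Opp, build $x\supset p$ and $y\supset q$ in a game $G(p,q)$. In each round:

1. Opp makes II's move in $x$.
2. Sim makes II's move in $y$.
3. Opp makes I's move in $y$.
4. Sim makes I's move in $x$.

Write $p\le_iq$ if $p=q$ or Sim can force $(p,x)\prec_i(q,y)$. Write $p\le'_iq$ if $p=q$ or Sim can force $(p,x)\preceq_i(q,y)$.

The relation $\le_i$ is in $\Lambda$, uniformly in $i$. By Borel determinacy, so is the complement of $\le_i'$. Clearly $\le_i$ implies $\le'_i$. Composing strategies shows that $\le_i$ is transitive, and that $p\le'_iq\in W$ implies $p\in W$.

*Claim.* There is no sequence $p_0\in W,p_1,\dots$, with consecutive terms distinct, such that each link satisfies either (i) $p_n\not\le_ip_{n+1}$ or (ii) $p_{n+1}\le_i'p_n$, and infinitely many links satisfy (i).

Suppose there is one. For a link of kind (i), fix a winning strategy of Opp in $G(p_n,p_{n+1})$. For any other link, fix one of Sim in $G(p_{n+1},p_n)$. Either strategy makes II's moves in a play $x_n\supset p_n$ and I's moves in a play $x_{n+1}\supset p_{n+1}$. Either ensures $(p_{n+1},x_{n+1})\preceq_i(p_n,x_n)$. Let a winning strategy from $p_0$ make I's moves in $x_0$.

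These strategies determine all the plays, round by round. A link of kind (i) supplies II's move in $x_n$ outright. A link of kind (ii) supplies it once II's move in $x_{n+1}$ is known. There are infinitely many links of kind (i), so all of II's moves in the round are determined. Then I's moves are determined in the order $x_0,x_1,\dots$. Since $x_0\in A$, (6) gives an infinite decreasing sequence of tuples. This proves the claim.

Applied to $p,q,p,q,\dots$, the claim shows that $\le_i$ is total on $W$. Applied to a strictly descending sequence, it shows that $\le_i$ is a prewellordering of $W$. Finally, if $p\le'_iq\in W$ but $p\not\le_iq$, then $p,q,p,q,\dots$ again contradicts the claim. So $p\le_iq$ and $p\le'_iq$ are equivalent for $q\in W$.

The following relations are therefore in $\Lambda$, and compare ranks, with positions outside $W$ given rank $\infty$:
$$p<_i^*q\iff p\in W\wedge q\not\le_i'p,\qquad p\le_i^*q\iff p\in W\wedge(p\le_iq\vee q\not\le_i'p).$$
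Any two $\Lambda$ sets can be written as $\{n:p_n\in W\}$ and $\{n:q_n\in W\}$, for a single game and computable sequences of positions. The sets $\{n:p_n\le_0^*q_n\}$ and $\{n:q_n<_0^*p_n\}$ reduce them.

**Step 4: the strategy.** Start with a winning first move $p_0\in W$. When II plays $b_i$ at $p_i$, let I choose the least $a$ for which $p_{i+1}=p_i{}^\frown b_i{}^\frown a$ is $\le_i$-minimal among such extensions in $W$. This choice is expressed using $\le_i^*$, $<_i^*$ and number quantifiers. It defines a total function of II's moves with graph in $\Lambda$, and hence in $\Delta$.

Let $x=\bigcup_ip_i$ be a resulting play. We define winning strategies $\sigma_i$ from $p_i$, starting with any $\sigma_0$. Let $q_i$ be the position after $\sigma_i$ answers $b_i$. Then $p_{i+1}\le_iq_i$. Compose $\sigma_i$ with Sim's strategy in $G(p_{i+1},q_i)$, or with copying if $p_{i+1}=q_i$. By (6), the result $\sigma_{i+1}$ is winning.

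The simulation also gives a map $\pi_i$ from $\sigma_{i+1}$-plays to $\sigma_i$-plays that preserves length and extension. It sends $p_{i+1}$ to $q_i\supset p_i$. For infinite $y$,
$$(\varphi_0,\dots,\varphi_i)(y)\le_{\rm lex}(\varphi_0,\dots,\varphi_i)(\pi_iy).$$

Put $x_i=\bigcup_{n>i}\pi_i\cdots\pi_{n-1}(p_n)$. Then $x_i\in A$, $x_i\supset p_i$ and $\pi_i(x_{i+1})=x_i$. For fixed $n$, the tuples $(\varphi_0,\dots,\varphi_n)(x_i)$ are nonincreasing for $i\ge n$, so they are eventually constant. By (∗), $x\in A$. ∎

## 7. Proof of Theorem 2

By Theorem 1, the semidecidable relations are those in $\Lambda$, and the decidable sets are those in $\Delta$.

Each $Q(e,z)$ in $\Lambda$ is given by an evaluation game, which consults $z$ only at a final test. Let $Q^\circ(e,X,Y)$ say that I wins this game when the tests $k\in z$ and $k\notin z$ are read as $k\in X$ and $k\in Y$. Then $Q^\circ$ is monotone in $X$ and $Y$, and
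$$Q(e,X)\iff Q^\circ(e,X,\omega\setminus X).$$

**Lemma 8.** Consider expressions built from $\Lambda$ relations on integers and atoms $k\in Y$, using $\wedge$, $\vee$, number quantifiers, and the operations $Q^\circ(e,\{k:\dots\},\{k:\dots\})$.

(a) An expression without $Y$ defines a relation in $\Lambda$.

(b) If an expression defines "$a\in\Psi(Y)$", then the greatest fixed point of $\Psi$ is in $\Lambda$.

*Proof.* Evaluate the expression by the usual game for the connectives and quantifiers. At a $\Lambda$ relation, play its game. At $Q^\circ$, play its evaluation game, and on reaching an oracle test continue with the corresponding subexpression. By induction on the expression, I wins exactly when it is true. Distinguishing cases by when the last subgame begins shows that the payoff is in $\Gamma$. This proves (a).

For (b), on reaching an atom $k\in Y$, restart the game with $a=k$. Let I win if there are infinitely many restarts. This extra case is $\Pi^0_2$ and $\alpha\ge3$, so the payoff is still in $\Gamma$. From a member of the greatest fixed point, I wins by keeping all restarts inside that fixed point. Conversely, the set $Y$ of starting values from which I wins satisfies $Y\subseteq\Psi(Y)$. ∎

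Let $\delta$ be the supremum of the order types of the wellorderings in $\Delta$. We prove the theorem with $\delta$ in place of $\eta$, and then show that $\delta=\eta$.

**Step 1: $\delta$ is a limit of admissibles, and $L_\delta\cap\mathcal P(\omega)\subseteq\Delta$.** By Lemma 8(a), every set that is $\Pi^1_1$ in a member of $\Delta$ belongs to $\Delta$. The hyperjump of $w$ computes a wellordering of the admissible type $\omega_1^w$. Every real in $L_\gamma$ is hyperarithmetic in any wellordering of type at least $\gamma$. Both assertions follow.

**Step 2: on $L_\delta$, every $\Lambda$ relation is $\Sigma_1$ without parameters.** Let $z\in L_\delta$, and suppose a $\Pi^1_1(z)$ set $\{\sigma:T^{\sigma,z}\text{ is wellfounded}\}$ has a member $\sigma\in\Delta$. The rank of $T^{\sigma,z}$ is below some $\gamma<\delta$.

Consider the Shoenfield tree of finite approximations to a real $\sigma'$ together with a ranking of $T^{\sigma',z}$ by ordinals below $\gamma$. It belongs to $L_\delta$ and is illfounded. Since $\delta$ is a limit of admissibles, it has a branch in $L_\delta$. So $L_\delta$ contains a member of the set together with a ranking that certifies it.

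Being a winning strategy in a Borel game is a $\Pi^1_1$ condition. By Proposition 7, $L_\delta$ therefore contains a winning strategy for every $\Gamma$ game won by I.

More generally, suppose $Q(e,z)$ holds, with $Q\in\Lambda$ and $z\in L_\delta$. Then $z\in\Delta$. In the evaluation game for $Q(e,z)$, replace the oracle tests by games for $z$ and its complement. Proposition 7 gives a winning strategy in $\Delta$, which restricts to a winning strategy in the evaluation game. Thus $Q(e,z)$ holds exactly when $L_\delta$ contains a strategy for that game with a certifying ranking. This is a $\Sigma_1$ condition.

**Step 3: the $\Sigma_1$-theory of $L_\delta$ is in $\Lambda$.** Apply reduction to a universal pair of $\Lambda$ sets. This gives disjoint sets $P_a,P'_a$, uniformly in $\Lambda$, such that $\Delta$ consists of those $P_a$ with $P_a\cup P'_a=\omega$. Let $M(a,\psi)$ say:
$$P_a\cup P'_a=\omega,\quad P_a\text{ is a wellordering,}\quad\text{and}\quad L_{\operatorname{otp}(P_a)}\models\psi .$$
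The last two clauses together are $\Pi^1_1$ in $P_a$, so $M\in\Lambda$ by Lemma 8(a). A $\Sigma_1$ sentence $\psi$ holds in $L_\delta$ exactly when $\exists a\,M(a,\psi)$.

**Step 4: boundedness.** Suppose $\psi(n)$ is $\Sigma_1$ without parameters and holds in $L_\delta$ for every $n$. Then I wins the game in which II picks $n$, I picks $a$, and they play the game for $M(a,\psi(n))$. A winning strategy in $\Delta$ gives a function $n\mapsto a(n)$ in $\Delta$. The sum of the wellorderings $P_{a(n)}$ is in $\Delta$. Hence a single $L_\gamma$ with $\gamma<\delta$ satisfies every $\psi(n)$.

If $X\in\Delta$, apply this to the disjunction of the $\Sigma_1$ definitions of $X$ and its complement. It follows that $X$ is definable over some $L_\gamma$ with $\gamma<\delta$. With Step 1, this gives $\Delta=L_\delta\cap\mathcal P(\omega)$, which is (b).

**Step 5: parts (a) and (c).** By Steps 2 and 3, the $\Sigma_1$-theory of $L_\delta$ is many-one complete for the $\Lambda$ sets of integers. So is the halting set. It is hard by Theorem 1. It lies in $\Lambda$ because being an index of a program is arithmetical and Section 3 is uniform in the program. Both sets admit padding, as does the set of indices of $\Gamma$ games won by I. Myhill's theorem gives (a).

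For (c), only minimality remains. Suppose some $L_\gamma$ with $\gamma<\delta$ contained winning strategies for all $\Gamma$ games won by I. Since $\delta$ is a limit of admissibles, the complete $\Lambda$ set would belong to $L_\delta$, and so to $\Delta$. Diagonalization excludes this.

**Step 6: $\delta=\eta$.** For a wellordering $w\in\Delta$ of $\omega$, the operator $X\mapsto\{n:\forall k<_wn\ (k\in X)\}$ is monotone and in $\Lambda$. Its closure ordinal is the order type of $w$. Hence $\eta\ge\delta$.

Conversely, let $\Phi$ be monotone, and suppose the relation $Q(n,Z)\iff n\in\Phi(Z)$ is in $\Lambda$. Let $\psi$ be its $\Sigma_1$ definition from Step 2. Put $X_0=\varnothing$, take unions at limits, and put
$$X_{\gamma+1}=X_\gamma\cup\{n:\exists\xi\le\gamma\ (X_\xi\in L_\gamma\wedge L_\gamma\models\psi(n,X_\xi))\}.$$
Let $X=X_\delta$. By induction $X_\gamma\subseteq\Phi^\gamma$ for $\gamma\le\delta$. It therefore suffices to prove $\Phi(X)\subseteq X$, for then the least fixed point of $\Phi$ is contained in $X\subseteq\Phi^\delta$.

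The recursion is absolute for admissible sets, so $X_\gamma\in L_\delta$ for $\gamma<\delta$. Moreover, $X$ and the relation
$$b\lhd a\iff\exists\gamma<\delta\ (b\in X_\gamma\wedge a\notin X_\gamma)$$
are $\Sigma_1$ over $L_\delta$. By Step 3 they are in $\Lambda$.

Suppose $n\in\Phi(X)\setminus X$. Then $n\notin\Phi(X_\gamma)$ for every $\gamma<\delta$, since otherwise $n$ would eventually enter $X$. We use a stage-comparison device similar to Kreutzer's [10]. Define
$$\Psi(Y)=\big\{a:\ \exists b\,(b\in Y\wedge b\lhd a)\ \vee\ Q^\circ(n,\{b:b\lhd a\},Y)\big\}.$$
We claim that the greatest fixed point of $\Psi$ is $\omega\setminus X$.

If $a\notin X$, then $\{b:b\lhd a\}=X$, and $Q^\circ(n,X,\omega\setminus X)$ holds. Hence $\omega\setminus X\subseteq\Psi(\omega\setminus X)$.

Now suppose that a fixed point $Y$ meets $X$. Choose $a\in Y\cap X_{\gamma+1}$ with $\gamma$ least. Then $Y\subseteq\omega\setminus X_\gamma$ and $\{b:b\lhd a\}=X_\gamma$. The first disjunct fails for $a$. By monotonicity of $Q^\circ$, the second would give $n\in\Phi(X_\gamma)$, so it fails too. This contradicts $a\in\Psi(Y)$ and proves the claim.

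By Lemma 8(b), $\omega\setminus X\in\Lambda$, so it is $\Sigma_1$ over $L_\delta$. Apply Step 4 to the disjunction of its $\Sigma_1$ definition with "$\exists\xi\ (a\in X_\xi)$". This yields $X=X_\gamma$ for some $\gamma<\delta$. But $n\in\Phi(X)$ and $n\notin\Phi(X_\gamma)$, a contradiction.

Thus $\Phi$ closes by stage $\delta$, and $\eta=\delta$. ∎

## References

1. J. P. Aguilera and T. Kouptchinsky, *The limits of determinacy in higher-order arithmetic*, arXiv:2411.04786.
2. J. P. Aguilera and P. D. Welch, *Determinacy on the edge of second-order arithmetic*; see also the account in [18].
3. J. C. Bradfield, *Fixpoints, games and the difference hierarchy*, RAIRO Theor. Inform. Appl. 37 (2003).
4. F. Bruse, *Alternating parity Krivine automata*, MFCS 2014.
5. T. Cachat, J. Duparc and W. Thomas, *Solving pushdown games with a $\Sigma_3$ winning condition*, CSL 2002.
6. T. Coquand, *A semantics of evidence for classical arithmetic*, J. Symbolic Logic 60 (1995).
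7. S. Hachtman, *Calibrating determinacy strength in levels of the Borel hierarchy*, J. Symbolic Logic 82 (2017).
8. N. Kobayashi, T. Tsukada and K. Watanabe, *Higher-order program verification via HFL model checking*, ESOP 2018, arXiv:1710.08614; see also [9].
9. M. Kori, T. Tsukada and N. Kobayashi, *A cyclic proof system for $\mathrm{HFL}_{\mathbb N}$*, arXiv:2010.14891.
10. S. Kreutzer, *Expressive equivalence of least and inflationary fixed-point logic*, Ann. Pure Appl. Logic 130 (2004).
11. D. A. Martin, *Borel determinacy*, Ann. of Math. 102 (1975).
12. A. Montalbán and R. A. Shore, *The limits of determinacy in second-order arithmetic*, Proc. London Math. Soc. 104 (2012).
13. Y. N. Moschovakis, *Descriptive Set Theory*, 2nd ed., AMS, 2009.
14. S. Salvati and I. Walukiewicz, *Krivine machines and higher-order schemes*, Inform. and Comput. 239 (2014).
15. R. S. Streett and E. A. Emerson, *An automata theoretic decision procedure for the propositional mu-calculus*, Inform. and Comput. 81 (1989).
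16. T. Tsukada, *On computability of logical approaches to branching-time property verification of programs*, LICS 2020.
17. P. D. Welch, *$G_{\delta\sigma}$-games and generalized computation*, arXiv:1509.09135.
18. P. D. Welch, *Higher type ITTM-recursion and determinacy of infinite games*, arXiv:2606.24640.
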